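\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\fin}{\hspace*{\fill}$\square$\medskip}
\newcommand{\stm}[2]{\medskip\noindent\textbf{#1.} {\itshape #2}\medskip}
\newcommand{\pf}{\noindent\textsc{Proof.} }

\begin{document}
\begin{center}
\LARGE{Positive Energy-Momentum Theorem for\\
Asymptotically AdS Space-Times\\
under the Null Energy Condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{The Energy-Momentum}

\subsection{Introduction}

This paper proves optimal bounds on the angular momentum of asymptotically anti-de Sitter (AdS) space-times of dimension $n+1\geq4$. The only energy condition is the null one, and no spin structure is assumed.

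Maerten \cite{M} showed that the energy-momentum of a spin initial data set obeying the dominant energy condition defines a non-negative Hermitian form $Q$ on the Killing spinors of AdS. If $E$ is the energy and $J_1\geq\dots\geq J_m\geq0$, $m=\lfloor n/2\rfloor$, are the angular momenta, this contains the bound
\begin{equation}\label{bps}
E\geq J_1+\dots+J_m ,
\end{equation}
see \cite{GHW,CMT}, and \cite{HZ} for the case of equality. The spin assumption has since been removed from the positive mass theorems \cite{ChD,BW,HKLZ}, but to our knowledge these works do not bound the angular momentum. In another direction, Woolgar \cite{W} and Page, Surya and Woolgar \cite{PSW} obtained the positivity of the mass from causality, following \cite{PeSW}.

Our aim is to find how much of Maerten's theorem is a consequence of the null energy condition and of causality. For $n=3$ the whole of the inequality $Q\geq0$ is. For $n\geq4$ the bound (\ref{bps}) fails, and weaker sharp bounds take its place. For $n=3$ and $n=4$ we determine the cone of possible values of $(E,J_1,\dots,J_m)$.

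\subsection{Some Definitions and Notations}

Let $\Sp^n_+$ be the closed unit hemisphere and $z$ its height function. The AdS metric on the interior of $\R\times\Sp^n_+$ is
$$\beta=z^{-2}\bar\beta,\qquad \bar\beta=-dt^2+g_{\Sp^n}=-dt^2+\frac{dz^2}{1-z^2}+(1-z^2)g_{\Sp^{n-1}} .$$
We write $\beta_0=-dt^2+g_{\Sp^{n-1}}$ for the boundary metric. All manifolds and metrics are smooth.

\stm{Definition}{A space-time $(N,\gamma)$ is asymptotically AdS if $\gamma=z^{-2}\bar\gamma$, where $(\bar N,\bar\gamma)$ is a time-oriented Lorentzian manifold with interior $N$ and boundary $\scri=I\times\Sp^{n-1}$, $I$ is an open interval containing $0$, and the following holds. A neighbourhood of $\scri$ is identified with a neighbourhood of the boundary of $I\times\Sp^n_+$, with $\partial_t$ future directed, on which $z$ is the height function and
$$\bar\gamma=\bar\beta+z^nh ,$$
with $h$ smooth up to $\scri$. The stress tensor at infinity
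$$T=\frac{n}{16\pi}\times\big(\text{trace-free part of the restriction of $h$ to }(\scri,\beta_0)\big)$$
is divergence-free.}

These are the usual asymptotics of solutions of the Einstein equations with cosmological constant $-n(n-1)/2$ and rapidly decaying matter \cite{AD,HIM}. We split $T$ into an energy density, a momentum density and a stress:
$$T(\partial_t+y,\partial_t+y)=e-2j(y)+S(y,y),\qquad y\in T\Sp^{n-1},\qquad \tr S=e .$$
A Killing field of AdS extends to a conformal Killing field $X$ of $\scri$. Its charge
$$\mathcal H(X)=\int_{\{t\}\times\Sp^{n-1}}T(X,\partial_t)$$
does not depend on $t$. The linear form $\mathcal H$ on $\mathfrak{so}(n,2)$ is the \emph{energy-momentum}. Up to normalisation it is the Hamiltonian energy-momentum of \cite{ChN,M}, see \cite{HIM}. The energy is $E=\int e$, and the angular momentum is the linear form $\mathbf J(Y)=\int j(Y)$ on $\mathfrak{so}(n)$, so that $\mathcal H(\partial_t+Y)=E-\mathbf J(Y)$. After an orthogonal change of coordinates $\mathbf J$ is block diagonal, and its entries satisfy
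$$J_i=\mathbf J(\partial_{\varphi_i}),\qquad J_1\geq\dots\geq J_m\geq0,$$
where $\partial_{\varphi_i}$ rotates the $i$-th factor of $\C^m\subset\R^n$.

We shall use two conditions.
\begin{itemize}
\item[(N)] \emph{Null energy condition:} $\Ric^\gamma(\ell,\ell)\geq0$ for every null vector $\ell$.
\item[(C)] \emph{Causality:} $(\bar N,\bar\gamma)$ is strongly causal, the sets $J^+(P)\cap J^-(P')$ are compact, and the cut $\{0\}\times\Sp^{n-1}$ is achronal in $\bar N$.
\end{itemize}
Condition (C) holds if $\bar N$ is globally hyperbolic in the sense of manifolds with timelike boundary \cite{AFS} and the cut bounds a Cauchy hypersurface. Black holes are allowed, since $N$ may be a domain of outer communications. No topological assumption is made.

Finally we set
\begin{equation}\label{F}
F(J_1,\dots,J_m)=\min_{s\geq0}\Big\{\sum_{i=1}^m\sqrt{s^2+J_i^2}-(m-1)s\Big\}.
\end{equation}

\subsection{Statement of the Theorems and Comments}

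\stm{Positive Energy-Momentum Theorem}{Let $(N^{n+1},\gamma)$, $n\geq3$, be an asymptotically AdS space-time satisfying {\rm(N)} and {\rm(C)}, with $[0,\pi]\subset I$.
\begin{itemize}
\item[(i)] Every future directed null Killing field of AdS has non-negative charge. When $n=3$, Maerten's form $Q$ is non-negative.
\item[(ii)] For $1\leq k\leq m$,
$$E\geq\frac{\sqrt{2k-1}}{k}\,(J_1+\dots+J_k).$$
\item[(iii)] Suppose that $n=4$, $[0,\infty)\subset I$, and $\int_{\{t\}\times\Sp^3}|T|=o(t)$ as $t\to\infty$. Then $E\geq F(J_1,J_2)$.
\end{itemize}}

Here $|T|$ is the norm for $dt^2+g_{\Sp^3}$. The growth assumption in (iii) holds for instance when $T$ is bounded. In the converse direction, let
$$\mathcal G=\Ric^\gamma-\tfrac12\operatorname{Scal}^\gamma\gamma-\tfrac{n(n-1)}2\gamma$$
be the matter tensor of $\gamma$.

\stm{Optimality Theorem}{Let $n\geq3$ and $E>F(J_1,\dots,J_m)$. For every sufficiently small $\varepsilon>0$ there is a stationary asymptotically AdS metric on $\R\times\R^n$, with $I=\R$, which satisfies {\rm(C)}, has energy $\varepsilon E$ and angular momenta $\varepsilon J_i$, and obeys the strict weak energy condition: $\mathcal G(u,u)>0$ for every non-zero causal vector $u$. Moreover $|\mathcal G|=O(z^{n+2})$ in the static orthonormal frames of AdS.}

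These metrics satisfy (N). With the elementary properties of $F$ listed in the appendix we obtain the

\stm{Corollary}{The constant $\sqrt{2k-1}/k$ in {\rm(ii)} is optimal for all $n$ and $k$. For $n=3$ and $n=4$, the closed cone generated by the vectors $(E,J_1,\dots,J_m)$ of the space-times considered in {\rm(ii)} and {\rm(iii)} respectively is exactly
$$\{E\geq F(J_1,\dots,J_m),\ J_1\geq\dots\geq J_m\geq0\}.$$
For every $n\geq4$ the bound {\rm(\ref{bps})} is false under the weak energy condition, even for stationary space-times diffeomorphic to $\R^{n+1}$.}

Thus in five space-time dimensions the null energy condition gives $E\geq\frac{\sqrt3}2(J_1+J_2)$, and no better constant. For $k\geq2$ the Killing field whose charge is bounded in (ii) lies outside the closed convex hull of the null Killing fields, so that (ii) does not follow from the positivity of the energy in all frames.

The theorem can also be read as a statement on breakdown. An initial data set violating (ii), spin or not, has no development satisfying (N) and (C) whose conformal boundary lasts beyond the time $\pi$.

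The first step of the proof is essentially known. Gao and Wald \cite{GW} proved, under a genericity assumption, that no signal crosses the interior faster than light travels along $\scri$. Kelly and Wall \cite{KW} deduced an averaged null energy condition for $T$, and its form on the cylinder $\scri$ is in \cite{IIM1,IIM2,R}. We prove the version we need, and remove the genericity assumption by Galloway's maximum principle \cite{Ga}. The expression of charges as integrals over a light cone, which gives (i), is also familiar in conformal field theory \cite{HM}. Our contribution consists of the positive measures on light rays that give (ii) and (iii), and of the Optimality Theorem.

There is a related question in conformal field theory. C\'ordova and Diab \cite{CD} were led by the averaged null energy condition to conjecture a bound on operator dimensions which, for chiral representations, is the analogue of (\ref{bps}) with $n=4$. Manenti, Stergiou and Vichi \cite{MSV} found numerically that at large spin their constraints only give a slope close to $13/15=0.8667$. This may be compared with $\sqrt3/2=0.8660$.

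\medskip\noindent\textbf{Remark.} Our hypotheses concern a space-time, whereas those of \cite{M} concern one slice. We do not decide whether (\ref{bps}) holds for non-spin initial data under the dominant energy condition. For $n\geq5$ we prove that $F$ is the optimal bound only when the non-zero $J_i$ are equal. The equality case is not studied.\fin

\subsection{Organisation of the Paper}

Section 2 contains the causal part of the argument and ends with the non-negativity of a weighted integral of $T$ along each light ray of $\scri$. In section 3 we write charges as positive superpositions of these integrals, which proves the positive energy-momentum theorem. The space-times of the Optimality Theorem are constructed in section 4. The appendix deals with the function $F$.

\section{Causal Background}

Throughout this section (N) and (C) are assumed. Causal relations are those of $(\bar N,\bar\gamma)$.

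\subsection{Causal Curves and the Boundary}

We use the standard facts that the sets $I^\pm(P)$ are open, that the sets $J^\pm(P)$ are closed, that $I^+(J^+(P))\cup J^+(I^+(P))\subset I^+(P)$, and that causal curves in a compact diamond have causal limit curves \cite{AFS,GW}.

Extend $\bar\gamma$ across $\scri$. The $\bar\beta$-Hessian of $z$ is $-z\,g_{\Sp^n}$, and the two connections differ by $O(z^{n-1})$. Along a $\bar\gamma$-geodesic near $\scri$ we therefore have $\ddot z=az$ with $a$ locally bounded. It follows that a geodesic tangent to $\scri$ stays in $\scri$, and that a short geodesic segment with ends in $\bar N$ stays in $\bar N$. The usual rounding of corners can thus be done inside $\bar N$, and we get the

\stm{Lemma 1}{If $P'\in J^+(P)\smallsetminus I^+(P)$, every causal curve from $P$ to $P'$ is, up to parametrisation, an unbroken null geodesic of $\bar\gamma$. Either it lies in $\scri$, or it meets $\scri$ at most at its ends, transversally.}

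\subsection{Absence of Shortcuts}

The null geodesics of $\scri$ issued from $(t_0,x)$ meet again for the first time at $(t_0+\pi,-x)$.

\stm{Proposition 2}{Let $t_0\geq0$, $t_0+\pi\in I$ and $P=(t_0,x)\in\scri$. No point $(t,-x)$ with $t<t_0+\pi$ belongs to $J^+(P)$.}

\pf Suppose the contrary. Since the cut $t=0$ is achronal, $(t,-x)\notin J^+(P)$ for $t<0$. Hence there is a least $t_*\in[0,t_0+\pi)$ such that $P'=(t_*,-x)\in J^+(P)$, and $P'\notin I^+(P)$.

Let $\mathcal D$ be the set of future null directions at $P$ which point inwards or are tangent to $\scri$. It is a closed disc. Let $\mathcal D'\subset\mathcal D$ consist of the directions whose geodesic reaches $P'$ within $\bar N$. By Lemma 1, $\mathcal D'$ is not empty, and it is closed because $J^+(P)\cap J^-(P')$ is compact. It contains no direction tangent to $\scri$, since $t_*<t_0+\pi$. We obtain a contradiction by showing that $\mathcal D'$ is open.

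Let $\eta$ be a geodesic from $P$ to $P'$ and $R$ an interior point of $\eta$. As $P'\notin I^+(P)$, the point $R$ is conjugate neither to $P$ nor to $P'$ along $\eta$. (The timelike deformations given by a conjugate point are $C^1$-close to $\eta$, so they stay in $\bar N$ by transversality.) The null geodesics from $P$ close to $\eta$ therefore form a smooth null hypersurface $\Sigma^+$ near $R$. Those which end at $P'$ form a smooth null hypersurface $\Sigma^-$.

If points of $\partial I^+(P)$ converge to $R$, the null geodesics joining $P$ to them subconverge to a null geodesic from $P$ to $R$. This limit is a part of $\eta$, for otherwise there would be a broken causal curve from $P$ to $P'$. So $\partial I^+(P)\subset\Sigma^+$ near $R$. Both are topological hypersurfaces through $R$, hence they agree near $R$. In the same way $\partial I^-(P')=\Sigma^-$ near $R$. Since $I^+(P)\cap I^-(P')=\emptyset$, the hypersurface $\Sigma^+$ lies to the future side of $\Sigma^-$.

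A generator of $\Sigma^+$ has no point conjugate to $P$ before it arrives near $R$. It has infinite $\gamma$-affine length to the past, because it leaves $\scri$ transversally and the $\gamma$-affine parameter is $\int z^{-2}ds$, with $s$ affine for $\bar\gamma$. By the Raychaudhuri equation and (N), a positive $\gamma$-expansion would become infinite at finite affine distance in the past. Thus $\theta^+\leq0$ on $\Sigma^+$, and likewise $\theta^-\geq0$ on $\Sigma^-$.

We now apply \cite[Theorem II.1]{Ga}: if two smooth null hypersurfaces meet at a point, the one on the future side having $\theta\leq0$ and the other $\theta\geq0$, then they coincide near that point. So every null geodesic from $P$ close to $\eta$ meets $\Sigma^-\subset J^-(P')$. By Lemma 1 it continues unbroken to $P'$, which proves that $\mathcal D'$ is open.\fin

\subsection{Time Delay}

For orthogonal unit vectors $x,y\in\R^n$ put $q(s)=x\cos s+y\sin s$, $\ell(s)=\partial_t+\dot q(s)$, and
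$$L(t_0,x,y)=\int_0^\pi\sin^ns\;T_{(t_0+s,\,q(s))}(\ell(s),\ell(s))\,ds .$$

\stm{Proposition 3}{If $t_0\geq0$ and $t_0+\pi\in I$, then $L(t_0,x,y)\geq0$.}

\pf Let $\nu$ be the pole of $\Sp^n_+$. The half great circle
$$c_\epsilon(s)=x\cos s+\big(\sqrt{1-\epsilon^2}\,y+\epsilon\nu\big)\sin s,\qquad 0\leq s\leq\pi,$$
joins $x$ to $-x$ with unit speed, and $z=\epsilon\sin s$ along it. For small $\epsilon>0$ we lift it to a future null curve $(t(s),c_\epsilon(s))$ of $\bar\gamma$ with $t(0)=t_0$. The null condition gives
$$\dot t=1+\tfrac12\epsilon^n\sin^ns\;h_{(t_0+s,\,q(s))}(\ell,\ell)+O(\epsilon^{n+1}).$$
As $\ell$ is null, $h(\ell,\ell)=\frac{16\pi}nT(\ell,\ell)$. Therefore
$$t(\pi)=t_0+\pi+\frac{8\pi}n\epsilon^nL(t_0,x,y)+O(\epsilon^{n+1}),$$
and $t(\pi)\geq t_0+\pi$ by Proposition 2.\fin

\section{Positive Energy-Momentum Theorem}

From now on we only use that $T$ is trace-free and divergence-free, and that $L\geq0$. A dot denotes the real Euclidean product, $q$ is the variable point of $\Sp^{n-1}$, and $\nabla$ is the connection of $\Sp^{n-1}$.

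\subsection{Energy-Momentum and Light Cones}

Let $x$ be a unit vector and $v\perp x$. In $\R^{2,n}$, with the time coordinates written first, consider $A=(1,0,x)$ and $B=(0,1,-v)$. The element $V\mapsto\langle B,V\rangle A-\langle A,V\rangle B$ of $\mathfrak{so}(n,2)$ induces on $\scri$, parametrised by the null rays through $(\cos t,\sin t,q)$, the conformal Killing field
\begin{align*}
X_{x,v}={}&\big(1-(x\cdot q)\cos t+(v\cdot q)\sin t\big)\partial_t+(x\cdot q)v-(v\cdot q)x\\
&-\sin t\;\nabla(x\cdot q)-\cos t\;\nabla(v\cdot q).
\end{align*}

\stm{Lemma 4}{With $dy$ the standard measure of the unit sphere of $x^\perp$,
$$\mathcal H(X_{x,v})=\int(1+v\cdot y)\,L(0,x,y)\,dy .$$}

\pf Consider the point $t=s$, $q=q(s)$ of the light cone of $(0,x)$, and write $v=(v\cdot y)y+v'$. There
\begin{gather*}
\nabla(x\cdot q)=-\dot q\sin s,\qquad\nabla(v\cdot q)=(v\cdot y)\dot q\cos s+v',\\
(x\cdot q)v-(v\cdot q)x=(v\cdot y)\dot q+v'\cos s,
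\end{gather*}
so that $X_{x,v}=(1+v\cdot y)\sin^2s\;\ell$. The current $T(X_{x,v},\cdot)$ is divergence-free. Its flux through the cone, which is the graph $t=\operatorname{dist}(x,q)$, is thus $\mathcal H(X_{x,v})$. This flux is $\int T(X_{x,v},\ell)\sin^{n-2}s\,ds\,dy$.\fin

\noindent\textsc{Proof of (i).} An element of $\mathfrak{so}(n,2)$ gives a null Killing field of AdS exactly when its square vanishes. If it is not zero, its image is then a totally isotropic plane, and it is a multiple of the bivector of that plane. Such a plane projects isomorphically onto the time plane, so it has a basis $(1,0,x)$, $(0,1,-v)$ with $x\perp v$ and $|x|=|v|=1$. The future null Killing fields are thus the positive multiples of the $X_{x,v}$ with $|v|=1$. Their charge is non-negative by Lemma 4 and Proposition 3.

By definition, the value of $Q$ on a Killing spinor of AdS is a positive multiple of the charge of its Dirac current. When $n=3$ the spinor is $\sigma_1+i\sigma_2$, with $\sigma_1,\sigma_2$ Majorana Killing spinors. Its current is the sum of the currents of $\sigma_1$ and $\sigma_2$, and these are future null Killing fields or zero. Hence $Q\geq0$.\fin

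\subsection{Averaging over the Unitary Group}

\noindent\textsc{Proof of (ii).} Write $\R^n=\C^k\oplus\R^{n-2k}$. Averaging $T$ over $\mathrm U(k)$ preserves its properties as well as $E$ and $J_1+\dots+J_k$. We may thus assume that $T$ is $\mathrm U(k)$-invariant. Set $c_0=(2k-1)^{-1/2}$.

Let $x$ run over the unit sphere of $\C^k$ and take $v=ix/c_0$. In the mean of $X_{x,v}$ the terms which are linear in $x$ disappear. The mean of $x\otimes x$ is $1/2k$ times the projection onto $\C^k$. The mean of $X_{x,v}$ is therefore $\partial_t+(kc_0)^{-1}\sum_{i\leq k}\partial_{\varphi_i}$, and Lemma 4 gives
\begin{equation}\label{mean}
E-\frac{\sqrt{2k-1}}k\sum_{i\leq k}J_i=\underset{x}{\operatorname{mean}}\int\Big(1+\frac{ix\cdot y}{c_0}\Big)L(0,x,y)\,dy .
\end{equation}
For $k\geq2$ the weight on the right changes sign. We show that the integral is non-negative all the same.

Write $y=r\hat y+y'$, where $\hat y$ is a unit vector of $\C^k\cap x^\perp$, $y'\in\R^{n-2k}$ and $r=(1-|y'|^2)^{1/2}$. We may discard the negligible set $r=0$. Put $c=ix\cdot\hat y$. We claim that
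\begin{equation}\label{quad}
L(0,x,y)=p(c),
\end{equation}
where $p$ is a polynomial of degree at most two which depends only on $y'$.

Fix $s$ and $y'$. The $\C^k$-component of $q(s)$ is $\varrho\hat q$, with $\hat q$ a unit vector of the oriented plane $(x,\hat y)$. Complete $\hat q$ to a direct orthonormal basis $(\hat q,\hat w)$ of that plane. Then $i\hat q\cdot\hat w=c$, and the $\C^k$-component of $\dot q(s)$ is $\alpha\hat q+\alpha'\hat w$. The numbers $\varrho,\alpha,\alpha'$ depend only on $s$ and $r$. By invariance we may assume that $\hat q$ is the first basis vector, so that $\hat w=(ic,w')$ with $w'\in\C^{k-1}$ and $|w'|^2=1-c^2$. The point $q(s)$ is now fixed, and $\ell$ is an affine function of $(c,w')$. So $T(\ell,\ell)$ is a $\mathrm U(k-1)$-invariant polynomial of degree at most two in $(c,w')$, that is, a combination of $1$, $c$, $c^2$ and $|w'|^2$. Integration in $s$ proves (\ref{quad}).

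For fixed $y'$, the vector $\hat y$ is uniformly distributed on a sphere $\Sp^{2k-2}$. The first three moments of $c$ are $0$, $c_0^2$ and $0$. Hence
$$\underset{\hat y}{\operatorname{mean}}\Big[\Big(1+\frac{rc}{c_0}\Big)p(c)\Big]=\frac{1+r}2\,p(c_0)+\frac{1-r}2\,p(-c_0).$$
The values $c=\pm c_0$ are attained by light rays, so $p(\pm c_0)\geq0$ by Proposition 3. The right-hand side of (\ref{mean}) is thus non-negative.\fin

\subsection{A Measure on Light Rays when $n=4$}

Let $\lambda=\operatorname{diag}(\lambda_1,\lambda_2)$ act on $\C^2$, where
\begin{equation}\label{lam}
\lambda_1,\lambda_2>1,\qquad(\lambda_1^2-1)(\lambda_2^2-1)=4 .
\end{equation}
Consider the Killing field $\xi=i\lambda q$ of $\Sp^3$. We shall use only the light rays orthogonal to $\partial_t+\xi$. Since $|\xi|>1$, the formula
$$d\mu_q=\delta(y\cdot\xi-1)\,dy$$
defines a smooth positive measure on a circle of unit tangent vectors at $q$. The function $y\cdot\xi$ is a first integral of the geodesic flow. By Liouville's theorem, $d\mu=d\mu_q\,dq$ is invariant under this flow.

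The function $a=y\cdot iq$ is also a first integral. Put
$$\sigma=q\cdot\lambda q,\qquad\rho_\pm=\sigma\mp1>0,\qquad u_\pm=1\mp a,\qquad d=(\lambda_1-1)(\lambda_2-1).$$
If $a=\pm1$ then $y\cdot\xi=\pm\sigma\neq1$, so $u_\pm>0$ on the support of $\mu$. There we define
$$W_\pm=\frac{\rho_\pm^2}{u_\pm^2u_\mp},\qquad W=2W_++d\,W_- .$$

\stm{Lemma 5}{There is a smooth positive function $H$ on the support of $\mu$ such that, $\Phi_s$ being the geodesic flow,
$$W=\int_0^\pi\sin^4s\;H\circ\Phi_{-s}\,ds .$$}

\pf Let $\rho$ be a positive definite quadratic form on a Euclidean plane, with determinant $\Delta$. For a unit vector $q$, integration over the half circle of unit vectors $x$ gives
$$\int|x\wedge q|^4\rho(x)^{-3}\,dx=\frac{3\pi}8\,\Delta^{-5/2}\rho(q)^2 .$$
Indeed the integrand is homogeneous of degree $-2$ in $x$, and a linear change of variables reduces the formula to the case $\rho(x)=|x|^2$. Now $\rho_\pm$ is the positive quadratic form of $\lambda\mp1$. Let $\Delta_\pm$ be its determinant on the plane of the geodesic. As $\Delta_\pm$ and $u_\pm$ are first integrals, we can take
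$$H=\frac8{3\pi}\bigg(\frac{2\Delta_+^{5/2}}{\rho_+^3u_+^2u_-}+\frac{d\,\Delta_-^{5/2}}{\rho_-^3u_-^2u_+}\bigg).$$\fin

\stm{Lemma 6}{Let $\omega_i=2\lambda_i/(1+\lambda_i^2)$ and $Y=\omega_1\partial_{\varphi_1}+\omega_2\partial_{\varphi_2}$. There are a constant $C>0$ and a smooth vector field $Z$ on $\Sp^3$ such that, at every point of $\scri$,
$$\frac1{2\pi}\int T(\partial_t+y,\partial_t+y)\,W\,d\mu_q=C\big(e-j(Y)\big)+\langle S,\nabla Z\rangle .$$}

\pf Let $f=(-\bar q_2,\bar q_1)$ and $\tau=\lambda_1+\lambda_2$. We write
$$y=a\,iq+vf,\qquad\xi=\sigma\,iq+\varpi f,\qquad v,\varpi\in\C .$$
Then $|v|^2=u_+u_-$ and $|\varpi|^2=(\lambda_1-\sigma)(\sigma-\lambda_2)$. By (\ref{lam}), $(\lambda_1+1)(\lambda_2+1)=4/d$, whence
\begin{equation}\label{varpi}
|\varpi|^2=-\rho_+^2+(\tau-2)\rho_+-d=-\rho_-^2+(\tau+2)\rho_--\frac4d .
\end{equation}

\smallskip\noindent\emph{The moments of $W_\pm$.} In the stereographic coordinate $w=v/u_\pm$ we have $|w|^2=u_\mp/u_\pm$ and $dy=u_\pm^2\,d^2w$, and
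$$y\cdot\xi-1=\pm\frac{u_\pm\rho_\pm}2\Big(|w|^2-2\operatorname{Re}(w\bar w_0)-\kappa\Big),\qquad w_0=\mp\frac\varpi{\rho_\pm},\quad\kappa=\frac{\rho_\mp}{\rho_\pm}.$$
So $\mu_q$ lives on a circle with centre $w_0$ which surrounds $0$, and $d\mu_q=(u_\pm/\rho_\pm)\,d\phi$, where $\phi$ is the angle on that circle. The harmonic measure of the circle seen from $0$ is $d\nu=\kappa|w|^{-2}d\phi/2\pi$. Consequently
$$\frac1{2\pi}W_\pm\,d\mu_q=\frac{\rho_\pm}{\kappa u_\pm^2}\,d\nu .$$
The functions $w$ and $w^2$ are harmonic, so their $\nu$-means vanish. On the circle, $|w|^2=\kappa+2\operatorname{Re}(w\bar w_0)$. The $\nu$-means of $|w|^2$, $w|w|^2$ and $|w|^4$ are therefore $\kappa$, $\kappa w_0$ and $\kappa^2+2\kappa|w_0|^2$. Writing $[\psi]_\pm=\frac1{2\pi}\int\psi W_\pm\,d\mu_q$, we find
\begin{gather*}
[u_\pm^2]_\pm=\frac{\rho_\pm^2}{\rho_\mp},\qquad[u_+u_-]_\pm=\rho_\pm,\qquad[u_\mp^2]_\pm=\rho_\mp+\frac{2|\varpi|^2}{\rho_\pm},\\
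[u_\pm v]_\pm=0,\qquad[u_\mp v]_\pm=\mp\varpi,\qquad[v^2]_\pm=0 .
\end{gather*}

\smallskip\noindent\emph{The moments of $W$.} Let $[\psi]=2[\psi]_++d[\psi]_-$. By (\ref{varpi}) and $\rho_-=\rho_++2$, the denominators cancel:
\begin{gather*}
[u_-^2]=(d-2)\rho_++4\tau+4d-4,\qquad[u_+^2]=(2-d)\rho_-+2d\tau+2d-8,\\
[u_+u_-]=(d+2)\sigma+d-2 .
\end{gather*}
Since $a=(u_--u_+)/2$, it follows that
\begin{gather*}
[a^2]=\tfrac12\big((d+2)(\tau-\sigma)+d-2\big),\qquad[av]=-\tfrac12(d+2)\varpi,\\
[v^2]=0,\qquad[\,|v|^2]=(d+2)\sigma+d-2 .
\end{gather*}
As $f\cdot\lambda f=\tau-\sigma$, these four formulae say that $[y\otimes y]$ is the restriction to $T_q\Sp^3$ of the constant symmetric operator
$$B=\tfrac12\big((d+2)(\tau-\lambda)+d-2\big)=\operatorname{diag}(b_1,b_2).$$
Let $C=2(b_1+b_2)$ be the real trace of $B$. On the support of $\mu_q$ we have $y\cdot\xi=1=|y|^2$. The vector $B\xi$ is tangent to $\Sp^3$, so
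$$[y]=B\xi,\qquad[1]=\xi\cdot B\xi=C-q\cdot Bq .$$
Evaluating the last identity at the two basis vectors gives $b_i>0$ and $b_i(1+\lambda_i^2)=C$. Hence $C>0$ and $2B\xi=CY$.

Finally let $Z=\frac12\nabla(q\cdot Bq)$, so that $\nabla Z=B|_{T\Sp^3}-(q\cdot Bq)g_{\Sp^3}$. Using $\tr S=e$ we get
$$[e-2j(y)+S(y,y)]=(C-q\cdot Bq)e-Cj(Y)+\langle S,B\rangle=C\big(e-j(Y)\big)+\langle S,\nabla Z\rangle .$$\fin

\subsection{End of the Proof}

\noindent\textsc{Proof of (iii).} Let $R>\pi$. By Proposition 3 and the invariance of $\mu$,
\begin{align*}
0&\leq\int_0^Rdt_0\int H(x,y)\,L(t_0,x,y)\,d\mu\\
&=\int_0^Rdt_0\int_0^\pi\sin^4s\,ds\int(H\circ\Phi_{-s})(q,y)\;T_{(t_0+s,\,q)}(\partial_t+y,\partial_t+y)\,d\mu .
\end{align*}
We take $t=t_0+s$ as a variable. The times $t\in[0,\pi]\cup[R,R+\pi]$ contribute $o(R)$, by the growth assumption. For $t\in[\pi,R]$ the variable $s$ runs over the whole of $[0,\pi]$, and Lemmas 5 and 6 apply. Conservation of momentum reads $\frac d{dt}\int j(Z)=\int\langle S,\nabla Z\rangle$. We obtain
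$$0\leq C(R-\pi)(E-\omega_1J_1-\omega_2J_2)+\int_{t=R}j(Z)-\int_{t=\pi}j(Z)+o(R).$$
Dividing by $R$ and letting $R\to\infty$ yields $E\geq\omega_1J_1+\omega_2J_2$ for every $\lambda$ satisfying (\ref{lam}).

If $J_2=0$, then $F\leq J_1\leq E$ by (ii). Otherwise choose $s>0$ such that $\sum_is/\sqrt{s^2+J_i^2}=1$, and define $\lambda_i>1$ by $2\lambda_i/(\lambda_i^2-1)=J_i/s$. Then
$$\omega_i=\frac{J_i}{\sqrt{s^2+J_i^2}},\qquad\frac{\lambda_i^2-1}{\lambda_i^2+1}=\frac s{\sqrt{s^2+J_i^2}} .$$
The choice of $s$ means that $\sum_i2/(\lambda_i^2+1)=1$, which is equivalent to the equation in (\ref{lam}). Therefore
$$E\geq\sum_i\frac{J_i^2}{\sqrt{s^2+J_i^2}}=\sum_i\sqrt{s^2+J_i^2}-s\geq F(J_1,J_2).$$\fin

\section{Optimality Theorem}

Call a smooth symmetric $2$-tensor $T$ on $\R\times\Sp^{n-1}$ \emph{admissible} if it is independent of $t$, trace-free and divergence-free, and if $T(u,u)>0$ for every non-zero causal vector $u$. An example is $T_0=(n-1)dt^2+g_{\Sp^{n-1}}$, which has no angular momentum. We first find admissible tensors with the required charges, and then extend them to the interior.

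\subsection{The Stress Tensor at Infinity}

\stm{Proposition 7}{If $E>F(J_1,\dots,J_m)$, there is an admissible tensor with energy $E$ and angular momenta $J_i$.}

\pf On $\R\times\Sp^{2m-1}$ take $\xi=\partial_t+\sum\lambda_i\partial_{\varphi_i}$, with arbitrary $\lambda_i>1$. This Killing field is spacelike, since $|\xi|^2=\sum a_i|q_i|^2$ with $a_i=\lambda_i^2-1$. Put
$$T_\lambda=|\xi|^{-2m-2}\big(2m\,\xi^\flat\otimes\xi^\flat-|\xi|^2\beta_0\big).$$
It has the form of a conformal fluid in rigid rotation, with a spacelike velocity. It is trace-free, and $T_\lambda(u,u)\geq0$ for causal $u$. It is divergence-free because $\xi$ is Killing, so that $\nabla_\xi\xi=-\frac12\nabla|\xi|^2$ for the connection of $\beta_0$.

A Gaussian integral gives $\mathcal Z:=\int|\xi|^{-2m}=\operatorname{Vol}(\Sp^{2m-1})/\prod a_i$. Differentiating in $a_i$ we get $\int|q_i|^2|\xi|^{-2m-2}=\mathcal Z/(ma_i)$. The charges of $T_\lambda$ are thus
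$$E=\mathcal Z\Big(1+\sum_i\frac2{a_i}\Big),\qquad J_i=\mathcal Z\,\frac{2\lambda_i}{a_i} .$$
Note that $1+(2\lambda_i/a_i)^2=(1+2/a_i)^2$. Given $s>0$ and $J_i>0$, choose $\lambda_i$ with $2\lambda_i/a_i=J_i/s$. Then $(s/\mathcal Z)T_\lambda$ has angular momenta $J_i$ and energy
\begin{equation}\label{energy}
\sum_i\sqrt{s^2+J_i^2}-(m-1)s .
\end{equation}

If $n$ is odd, we regard this tensor as a tensor-valued measure on $\R\times\Sp^{n-1}$ carried by $\R\times\Sp^{2m-1}$. The latter is totally geodesic and its normal is spacelike. The measure is therefore still divergence-free, trace-free and non-negative on causal vectors. Convolution with a smooth probability density on $\mathrm{SO}(n)$, concentrated near the identity, makes it smooth and changes its charges as little as we wish. In either parity, adding a positive multiple of $T_0$ gives an admissible tensor.

The pairs $(E,\mathbf J)$ of admissible tensors form a convex $\mathrm O(n)$-invariant subset of $\R\oplus\mathfrak{so}(n)^*$. By (\ref{energy}) its closure contains the open set $\{E>F\}$. A convex set contains the interior of its closure, and the proposition follows.\fin

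\subsection{Extension to the Interior}

\stm{Proposition 8}{Let $T$ be admissible. There is a $t$-independent symmetric tensor $\mathsf h$ on AdS such that, for small $\varepsilon>0$, the metric $\beta+\varepsilon\mathsf h$ is asymptotically AdS with stress tensor $\varepsilon T$, satisfies {\rm(C)} and the strict weak energy condition, and has $|\mathcal G|=O(z^{n+2})$.}

\pf Norms are taken with respect to the Riemannian metric $\beta+2z^{-2}dt^2$. We denote by $\mathcal G'$ the linearisation of $\mathcal G$ at $\beta$.

\smallskip\noindent\emph{A static star.} Let $r=\sqrt{1-z^2}/z$, so that $z^{-2}=1+r^2$. For the metric
$$-Ve^{2\psi}dt^2+V^{-1}dr^2+r^2g_{\Sp^{n-1}},\qquad V=1+r^2-2M(r)r^{2-n},$$
one has, in an orthonormal frame, $\mathcal G_{00}=(n-1)r^{1-n}M'$ and $\mathcal G_{00}+\mathcal G_{11}=(n-1)V\psi'/r$. Let $\mathsf h_*$ be the first variation of this metric at $M=\psi=0$ in the direction
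$$\dot M=\frac1{n-1}\int_0^r(1+x^2)^{-(n+2)/2}x^{n-1}\,dx,\qquad\dot\psi=-\frac{z^{n+2}}{n^2-1}.$$
The linearised density is $z^{n+2}$ and the radial pressure is $z^{n+2}/(n+1)$. By the Bianchi identity the tangential pressure equals the radial one. Hence, for some $c_*>0$,
\begin{equation}\label{star}
\mathcal G'(\mathsf h_*)(u,u)\geq c_*z^{n+2}|u|^2\qquad\text{for $\beta$-causal }u .
\end{equation}
The tensor $\mathsf h_*$ is smooth at $r=0$, and $z^{2-n}\mathsf h_*$ is smooth up to $z=0$. Its stress tensor at infinity $T_*$ is a positive multiple of $T_0$. Fix $\delta>0$ so small that $\hat T=\frac{16\pi}n(T-\delta T_*)$ is admissible.

\smallskip\noindent\emph{A shell near infinity.} Extend $\hat T$ independently of $z$, without $dz$-components. There are $z_1\in(0,1)$ and $c>0$ such that $z^{-2}\hat T(u,u)\geq c|u|^2$ for $\beta$-causal $u$ in the region $z\leq z_1$. Let $\chi(z)$ be a cutoff function with values in $[0,1]$, equal to $1$ for $z\leq z_1/2$ and to $0$ for $z\geq z_1$. With $z_0>0$ to be chosen, put
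$$\zeta=z^n\big(1+z^2/z_0^2\big)^{-n/2},\qquad\mathsf h_1=\chi\zeta z^{-2}\hat T,\qquad D=z\partial_z .$$
We have $\zeta\leq z_0^n$, and $|D^l\zeta|\leq C_l\zeta$ with $C_l$ independent of $z_0$. We claim that
\begin{equation}\label{lin}
\mathcal G'(\mathsf h_1)=-\tfrac12\chi\,(D^2\zeta-nD\zeta)\,z^{-2}\hat T+\mathcal R,\qquad|\mathcal R|\leq Cz^2\zeta ,
\end{equation}
with $C$ independent of $z_0$.

This is clear for $z\geq z_1/2$. For smaller $z$ we may replace $\beta$ by $z^{-2}(dz^2+\beta_0)$. Indeed the two metrics differ by $O(z^2)$ together with their derivatives, so the replacement only changes $\mathcal R$. The level sets of $z$ in the metric $z^{-2}(dz^2+\beta_0+\varepsilon\zeta\hat T)$ have shape operator $A=\mathrm{Id}-\frac\varepsilon2(D\zeta)\hat T+O(\varepsilon^2)$, the index of $\hat T$ being raised by $\beta_0$. The tangential part of the Ricci endomorphism is the intrinsic one plus $DA-(\tr A)A$, and the variation of the intrinsic term is $O(z^2\zeta)$. The variations of the normal and mixed parts vanish, because $\hat T$ is trace-free and divergence-free. This proves (\ref{lin}).

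A direct computation gives
$$-(D^2\zeta-nD\zeta)=n(n+2)\,\frac{z^2/z_0^2}{(1+z^2/z_0^2)^2}\,\zeta .$$
The first term of (\ref{lin}) is thus non-negative on causal vectors. Choose $K$ with $CK^{-n}\leq\delta c_*/2$. In the region $z\geq Kz_0$ we have
$$|\mathcal R|\leq Cz^2z_0^n\leq\tfrac12\delta c_*z^{n+2}.$$
Then choose $z_0$ so small that $Kz_0\leq z_1/2$ and $c\,z_0^{-2}(1+K^2)^{-2}\geq C$. In the region $z\leq Kz_0$ the first term of (\ref{lin}) now dominates $\mathcal R$ on causal vectors. By (\ref{star}), the tensor $\mathsf h=\mathsf h_1+\delta\mathsf h_*$ satisfies everywhere
\begin{equation}\label{margin}
\mathcal G'(\mathsf h)(u,u)\geq\tfrac12\delta c_*z^{n+2}|u|^2\qquad\text{for $\beta$-causal }u .
\end{equation}

\smallskip\noindent\emph{The non-linear terms.} All parameters are now fixed. We have $|\mathcal G'(\mathsf h)|=O(z^{n+2})$, while $\mathsf h$ and its covariant derivatives are $O(z^n)$. Hence the matter tensor of $\beta+\varepsilon\mathsf h$ is
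$$\mathcal G=\varepsilon\,\mathcal G'(\mathsf h)+O(\varepsilon^2z^{2n}),$$
and $2n\geq n+2$. The causal cones of $\beta+\varepsilon\mathsf h$ are uniformly $O(\varepsilon)$-close to those of $\beta$. For small $\varepsilon$, the inequality (\ref{margin}) therefore implies that $\mathcal G(u,u)>0$ for every non-zero causal vector $u$ of $\beta+\varepsilon\mathsf h$.

The tensor $z^{2-n}\mathsf h$ is smooth up to the boundary, and the stress tensor at infinity is $\varepsilon(\frac n{16\pi}\hat T+\delta T_*)=\varepsilon T$. Finally $\bar\beta+\varepsilon z^2\mathsf h$ is a $t$-independent metric on $\R\times\Sp^n_+$, for which $\partial_t$ is timelike and the level sets of $t$ are compact and spacelike. They are Cauchy hypersurfaces, and (C) holds.\fin

Propositions 7 and 8 prove the Optimality Theorem.

\section{Appendix}

We collect the properties of $F$ which give the Corollary. The function $F$ is homogeneous of degree one and $1$-Lipschitz in each variable. Taking $s=0$ in (\ref{F}) shows that $F\leq J_1+\dots+J_m$. For $m=1$ we have $F=J_1$.

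If exactly $k\geq1$ of the $J_i$ are non-zero, the expression minimised in (\ref{F}) is
$$\sum_{i\leq k}\sqrt{s^2+J_i^2}-(k-1)s .$$
Its derivative at $s=0$ is $1-k$. Thus $F<J_1+\dots+J_m$ as soon as $k\geq2$, and the Optimality Theorem provides space-times violating (\ref{bps}).

If moreover $J_1=\dots=J_k=J$, the minimum is reached at $s=(k-1)J/\sqrt{2k-1}$, and
$$F=\sqrt{2k-1}\,J=\frac{\sqrt{2k-1}}k\,(J_1+\dots+J_k).$$
The constant in (ii) therefore cannot be increased. The description of the cone follows from (ii) with $k=1$ when $n=3$, and from (iii) when $n=4$, together with the Optimality Theorem.

\end{document}
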